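# Unary and Local Open Higher-Order Logic: A Simpler Proof of Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Dal Lago, Gavazzo and Ghyselen's theorem that local open higher-order logic (LOHOL) is equivalent to its term-directed version (ULOHOL). The usual argument rests on an auxiliary lemma giving every well-typed term the postcondition $\top$, whose proof adjusts postconditions constructor by constructor. We remove both the lemma and the adjustments: one inductive step covers all terms. The resulting proof is syntactic and self-contained.

## 1 Introduction

Program logics in the tradition of Hoare [5] let the structure of a program guide the proof of its specification. For pure higher-order programs, one can also mention the program in a formula and reason in predicate logic. It is then natural to ask whether the two styles prove the same specifications.

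Aguirre et al. [1, Theorem 1] showed that they do for their higher-order logic, and a similar result holds for guarded probabilistic programs [2]. Building on open logical relations [3], Dal Lago, Gavazzo and Ghyselen [4] introduced a logic, LOHOL, in which terms depend on global parameters and formulas can be restricted to part of the parameter space. Their equivalence theorem relates LOHOL to a term-directed system, ULOHOL, whose rule for conditionals exploits such restrictions.

The proof in [4] refers to that of [1], the simplest earlier one we know, and adds a case for conditionals. The argument of [1] has three parts: an induction on term-directed derivations, a lemma stating that every well-typed term has postcondition $\top$, and an application of subsumption to that lemma.

This paper makes two contributions:

- We replace the last two parts by one inductive step that treats all term constructors alike (Section 4.1).
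- We carry out the first part in full. Only abstractions and conditionals need equality reasoning (Section 4.2).

The simplification lies in the first item, and it is modest, since the earlier argument is already elementary. Combining trivial postconditions with subsumption is an idea of [1], as is the induction on derivations. Rewriting the guard of a conditional on the set where its value is known is an idea of [4]. No result of either paper is assumed.

## 2 Reasoning about Term Constructors, Uniformly

Let us first see informally where work can be saved. A judgment $t:\tau\ \{\phi\}$ says that $t$ satisfies the *target formula* $\phi$. Suppose we want to derive $t:\tau\ \{\top\}$ by induction on $t$.

This statement does not fit the rules. The application rule demands an implication as the target of the function, so subsumption is needed *before* it. The abstraction rule produces an implication and the conditional rule a conjunction, so subsumption is needed *after* them. One can replace $\top$ by a tautology shaped after the type, an idea we also attribute to [1]. But a conditional of function type then still produces a conjunction where an implication is wanted.

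All these mismatches come from fixing the target in advance, and they disappear if the induction hypothesis is the desired implication itself. Subterms then come with *every* provable target, so premises need no adjustment. Moreover, subsumption leads from *any* target to a provable one, so we never need to know which target a rule produces.

## 3 Preliminaries

We recall the systems of [4]. Types are built from base types, including $\mathtt{Bool}$, by $\times$ and $\to$. Fix a context $\Theta$ of *parameters* $x_i$ of base type, which are never bound or substituted for. Terms are simply typed, with grammar

$$t,u ::= y \mid x_i \mid \underline c \mid \underline f \mid \lambda y.t \mid t\,u \mid \langle t,u\rangle \mid \pi_i t \mid \mathsf{if}\ t\ \mathsf{then}\ u_1\ \mathsf{else}\ u_0 .$$

Here $\underline c$ is a constant and $\underline f$ a first-order function symbol. Put $c_1=\mathsf{tt}$ and $c_0=\mathsf{ff}$, and write $\approx$ for convertibility. We only use

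$$(\lambda y.t)\,y\approx t,\qquad \mathsf{if}\ c_i\ \mathsf{then}\ u_1\ \mathsf{else}\ u_0\approx u_i .$$

### 3.1 Local Open Higher-Order Logic

Set expressions, which describe sets of parameter values, and formulas are given by

$$S ::= X \mid \emptyset \mid S\cup S \mid S\cap S \mid S^{\complement} \mid \{\Theta\mid Q(\tilde t)\},$$

$$\phi ::= [S]P(\tilde S;\tilde t) \mid \bot \mid \neg\phi \mid \phi\wedge\phi \mid \forall y{:}\tau.\phi \mid \forall X.\phi .$$

The other connectives are classical abbreviations, and $\top=\neg\bot$. In an atom, $S$ is the *domain* and $\tilde S$ are the *set arguments*. An omitted domain is $\mathbf 1=\emptyset^{\complement}$.

As in the proof system of [4], restrictions are kept in front of atoms. Thus $[S]\phi$ denotes $\phi$ with each domain $T$ replaced by $S\cap T$, avoiding capture. Trivially equal set expressions are identified, and we only need $\mathbf 1$ to be a unit for $\cap$. By definition, then, $[S]$ commutes with the connectives, $[S]\top=\top$, and $[\mathbf 1]\phi=\phi$.

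A judgment has the form $\tilde X\mid\Gamma\mid\Psi\vdash\phi$, listing set variables, typed term variables and hypotheses. We display only the part of the context that a rule changes. LOHOL has the usual natural deduction rules, any chosen axioms for its predicates, and the following rules, where $z$ is fresh for the context and for $S$:

$$\frac{t\approx u}{\vdash [S](t=u)}\ \text{Conv}\qquad \frac{\vdash[S]\chi[t/z]\qquad \vdash[S](t=u)}{\vdash[S]\chi[u/z]}\ \text{Subst}$$

$$\frac{}{\vdash[\{\Theta\mid t=u\}](t=u)}\ \text{Pw}$$

Rule Pw is the instance for equality of the pointwise-extension rule of [4]. Its other instances may be present, but we do not use them. Conv followed by Subst gives:

$$\text{if } t\approx u \text{ and } \vdash[S]\chi[t/z], \text{ then } \vdash[S]\chi[u/z].\tag{$*$}$$

### 3.2 Unary LOHOL

A ULOHOL judgment has the form $\tilde X\mid\Gamma\mid\Psi\vdash t:\tau\ \{\phi\}$. The target $\phi$ may mention a reserved variable $\mathbf r\notin\Gamma$, and we write $\phi(u)$ for $\phi[u/\mathbf r]$.

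As in [1, 4], all judgments are well formed. This means that $\Gamma,\Theta\vdash t:\tau$, that $\Psi$ is well typed in $\tilde X\mid\Gamma$, and that $\phi$ is well typed in $\tilde X\mid\Gamma,\mathbf r{:}\tau$. In particular, $\mathbf r$ occurs in neither $t$ nor $\Psi$.

Figure 1 contains the twelve rules given in [4]. Four of them are merged into Leaf, where $a$ is a variable, a parameter, a constant or a function symbol. Bound variables are fresh for the context of the conclusion, and the set $S$ in Inst is well typed in $\tilde X\mid\Gamma$.

---

*Term rules*

$$\frac{\vdash\phi(a)}{\vdash a:\tau\ \{\phi\}}\ \text{Leaf}\qquad\quad \frac{y{:}\tau\mid\psi\vdash t:\sigma\ \{\phi\}}{\vdash\lambda y.t:\tau\to\sigma\ \{\forall y.\,\psi\Rightarrow\phi(\mathbf r\,y)\}}\ \text{Abs}$$

$$\frac{\vdash t:\tau\to\sigma\ \{\forall y.\,\psi(y)\Rightarrow\phi(\mathbf r\,y)\}\qquad\vdash u:\tau\ \{\psi\}}{\vdash t\,u:\sigma\ \{\phi[u/y]\}}\ \text{App}$$

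$$\frac{\vdash t_i:\tau_i\ \{\phi_i\}\ \ (i=1,2)\qquad\vdash\forall y,z.\,\phi_1(y)\wedge\phi_2(z)\Rightarrow\phi(\langle y,z\rangle)}{\vdash\langle t_1,t_2\rangle:\tau_1\times\tau_2\ \{\phi\}}\ \text{Pair}$$

$$\frac{\vdash t:\tau_1\times\tau_2\ \{\phi(\pi_i\mathbf r)\}}{\vdash\pi_i t:\tau_i\ \{\phi\}}\ \text{Proj}$$

$$\frac{\vdash b:\mathtt{Bool}\ \{\psi\}\qquad\vdash u_i:\tau\ \{[S_i]\phi_i\}\ \ (i=0,1)}{\vdash\mathsf{if}\ b\ \mathsf{then}\ u_1\ \mathsf{else}\ u_0:\tau\ \{\psi(b)\wedge[S_1]\phi_1\wedge[S_0]\phi_0\}}\ \text{If}$$

where $S_i=\{\Theta\mid b=c_i\}$.

*Structural rules*

$$\frac{\vdash t:\tau\ \{\psi\}\qquad\vdash\psi(t)\Rightarrow\phi(t)}{\vdash t:\tau\ \{\phi\}}\ \text{Sub}$$

$$\frac{X\vdash t:\tau\ \{\phi\}}{\vdash t:\tau\ \{\forall X.\phi\}}\ \text{Gen}\qquad\quad\frac{\vdash t:\tau\ \{\forall X.\phi\}}{\vdash t:\tau\ \{\phi[S/X]\}}\ \text{Inst}$$

**Figure 1.** The system ULOHOL.

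---

## 4 Equivalence between ULOHOL and LOHOL

We can now state the theorem of [4].

**Theorem 1.** *A well-formed judgment $\tilde X\mid\Gamma\mid\Psi\vdash t:\tau\ \{\phi\}$ is derivable in ULOHOL if and only if $\tilde X\mid\Gamma\mid\Psi\vdash\phi(t)$ is derivable in LOHOL.*

We call the second judgment the *reading* of the first. A LOHOL judgment is its own reading.

### 4.1 From LOHOL to ULOHOL

*Proof of "if".* We use induction on $t$, for all contexts, types and targets at once. Suppose $\vdash\phi(t)$.

Take the term rule for $t$, with the types supplied by a typing derivation of $t$, and put $\top$ for every formula letter of that rule. Each premise then reads as one of

$$\top,\qquad \forall y.\,\top\Rightarrow\top,\qquad \forall y,z.\,\top\wedge\top\Rightarrow\top,$$

all of which are provable in any context. Each premise is either a LOHOL judgment or a judgment about a proper subterm of $t$, so by the induction hypothesis all premises are derivable.

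The rule therefore yields $\vdash t:\tau\ \{\chi\}$ for some $\chi$. From $\vdash\phi(t)$ we have $\vdash\chi(t)\Rightarrow\phi(t)$, and Sub concludes. ∎

### 4.2 From ULOHOL to LOHOL

*Proof of "only if".* By induction on derivations, it suffices to derive the reading of each rule's conclusion from the readings of its premises.

For Leaf and Proj, the premise and the conclusion have the same reading. The rules Sub, Gen and Inst read as modus ponens, $\forall X$-introduction and $\forall X$-elimination. For App and Pair, instantiate the quantified premise at $u$, respectively at $t_1,t_2$, and apply modus ponens. In App this gives $\phi(t\,y)[u/y]$, which is $(\phi[u/y])(t\,u)$ because $y$ is not free in $t$ and $\mathbf r$ is not free in $u$.

For Abs, the premise reads $y{:}\tau\mid\psi\vdash\phi(t)$. Use $(*)$ with $S=\mathbf 1$ to obtain $\phi((\lambda y.t)\,y)$, then discharge $\psi$ and generalize $y$.

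For If, write $e_v=\mathsf{if}\ v\ \mathsf{then}\ u_1\ \mathsf{else}\ u_0$. The first premise gives $\psi(b)$, so it remains to prove $[S_i]\phi_i(e_b)$ for $i=0,1$. With $z$ fresh, consider

$$[S_i]\big(\phi_i(e_z)\Rightarrow\phi_i(e_b)\big).$$

With $b$ for $z$, this is a tautology. Pw gives $[S_i](b=c_i)$, so Subst yields

$$\vdash[S_i]\phi_i(e_{c_i})\Rightarrow[S_i]\phi_i(e_b).$$

Since $u_i\approx e_{c_i}$, the antecedent follows by $(*)$ from the premise $[S_i]\phi_i(u_i)$. ∎

**Remark 2.** The checks in this second half establish nothing beyond what Theorem 1 asserts. If the readings of a rule's premises are derivable, the theorem makes the premises derivable, hence the conclusion, hence its reading.

### 4.3 The Proof at Work

The same argument applies to other systems. First, erase domains and set variables, and omit conditionals and the rules If, Gen and Inst. What remains proves the equivalence of the non-local systems UOHOL and OHOL of [4].

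Second, it applies to a restriction of LOHOL that the set-theoretic semantics calls for. In [4], a domain restricts the term arguments of an atom but not its set arguments. Let $N(S)$ mean that $S$ is nonempty, take a nonempty parameter space, and put $E=\{\Theta\mid\mathsf{tt}=\mathsf{ff}\}$. Pw gives $[E](\mathsf{tt}=\mathsf{ff})$, so Subst with $\chi=N(\{\Theta\mid z=\mathsf{tt}\})$ derives

$$[E]\,N(\{\Theta\mid\mathsf{tt}=\mathsf{tt}\})\ \vdash\ [E]\,N(\{\Theta\mid\mathsf{ff}=\mathsf{tt}\}).$$

The hypothesis is true and the conclusion is false. Thus the separate soundness theorem for LOHOL, as printed in the long version of [4], needs a side condition. Theorem 1 concerns derivability and is unaffected.

A suitable condition on Subst is that either $S=\mathbf 1$ or $z$ occurs in no set argument of $\chi$. The rule then preserves truth. In the first case, $t$ and $u$ have the same denotation. In the second, set arguments do not change. Terms and sets are evaluated pointwise, so exchanging terms that agree on $S$ also changes neither an atom's domain $S\cap T$ nor its term arguments on that domain.

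**Proposition 3.** *Theorem 1 also holds when Subst is restricted in this way and rule If is restricted to formulas $\phi_0,\phi_1$ in which $\mathbf r$ occurs in no set argument.*

*Proof.* Section 4.1 uses If only with $\phi_i=\top$. In Section 4.2, the Abs case uses Subst with $S=\mathbf 1$. In the If case, both uses of Subst have $z$ only inside terms substituted for $\mathbf r$ in $\phi_i$, hence in no set argument. ∎

## 5 Conclusion

We have proved the equivalence of ULOHOL and LOHOL directly from their rules. Taking completeness itself as the induction hypothesis removes the lemma on trivial postconditions and its constructor-specific uses of subsumption. The completeness argument extends to any further term constructor whose rule has an instance in which all premises have provable readings and all unary premises concern proper subterms.
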